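\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{On the extremality of orthotropic elasticity tensors with an extremal
acoustic determinant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Harutyunyan and Milton that a
quasiconvex orthotropic elasticity tensor whose acoustic determinant is an extremal polynomial,
and not a perfect square, is itself extremal. The key observation is that otherwise this
determinant, a sextic, would divide the square of a quintic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Plane waves in a homogeneous linearly elastic medium with energy $f(\xi)=(C\xi;\xi)$ are governed
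by the acoustic tensor, or $y$-matrix, of $f$. This is the symmetric matrix $T(y)$, with entries
quadratic in $y$, defined by
$$f(x\otimes y)=x^TT(y)x,\qquad x,y\in\mathbb R^3.$$
The wave speeds are real exactly when $T(y)$ is positive semi-definite for every $y$. This is the
Legendre-Hadamard condition, which for quadratic forms amounts to quasiconvexity by a theorem of
Van Hove \cite{VH}. Throughout the paper, \textit{quasiconvex} refers to this algebraic condition.
The following notion goes back to Milton \cite{Mil}.

\begin{Definition}
\label{def:form}
A quasiconvex quadratic form $f$ is extremal if there is no nonzero linear form $L$ for which
$f-L^2$ is quasiconvex.
\end{Definition}

Harutyunyan and Milton \cite[Theorem 5.1]{HM1} showed that a quasiconvex form with orthotropic
symmetry and $C_{11}C_{22}C_{33}\neq0$ is extremal whenever $\det T(y)$ is an extremal polynomial
other than a perfect square. Their proof uses the Brunn-Minkowski inequality, explicit expansions
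of determinants, a chain of cases and subcases, and Hilbert's theorem on ternary quartics
\cite{Hil}. In \cite{HM2}, which is the work closest to the present one, they removed the symmetry
assumption. There they pass to an auxiliary matrix with zero determinant, factor its cofactor
matrix by means of an inductive lemma and unique factorization, determine the signs of its
diagonal cofactors, and distinguish three possible types of cofactor matrix. Harutyunyan \cite{Har}
and Harutyunyan and Hovsepyan \cite{HH} strengthened the conclusion to that of being an extreme
ray, using the earlier theorems in their proofs. Recently Harutyunyan and Amirkhanyan \cite{HA}
proved that quasiconvex orthotropic forms are polyconvex, by the minimax theorem and a case
analysis of a least eigenspace. This yields another proof, described in
Section~\ref{sec:motivation}.

In this paper all of these case analyses are replaced by a degree count. If $f$ is not extremal,
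then $\det T$ divides the square of a quintic, so it is a square times a form of degree at most
four, and such a determinant is a sum of squares. The proof needs only two identities for
$3\times3$ matrices, unique factorization of polynomials, and completion of a square. It uses
neither Hilbert's theorem nor the assumption $C_{11}C_{22}C_{33}\neq0$.

The first step of the proof is taken from \cite{HM1}, as is the closing observation that an
extremal sum of squares is a square. That a cofactor matrix has rank one modulo the determinant is
Jacobi's theorem. Combining this with a degree count is familiar from Dixon's method for
determinantal representations, see \cite{Dix} and \cite[Section 4]{KPV}. Lemma~\ref{lem:even} is
the three-variable case of a result of Diananda \cite{Dia}, and we include its proof. What is new,
to our knowledge, is the use of this divisibility to prove extremality.

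\section{Motivations for a new proof}
\label{sec:motivation}

Extremals give the best bounds in the translation method for composites \cite{Mil}, so it is useful
to have a criterion for extremality whose mechanism is transparent.

A second motivation comes from \cite{HA}. Polyconvexity of $f$ means that $f(x\otimes y)$ is a sum
of squares of bilinear forms, that is, $T=MM^T$ for a rectangular matrix $M(y)$ of linear forms.
By the Cauchy-Binet formula $\det T$ is then a sum of squares (compare \cite{Qua}), and so it can be
extremal only if it is a square. It therefore follows from \cite{HA} that no quasiconvex orthotropic
tensor meets the hypothesis of the criterion: within the original symmetry class the theorem holds
vacuously. One would like a short argument that also applies where the hypothesis can be met. The
one given here does, because it uses the symmetry only through the fact that $\det T$ is
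\textit{even}, by which we mean unchanged under each of the substitutions $y_k\to-y_k$. It covers,
for instance, the form in Example 1 below.

\section{Orthotropic elasticity tensors}
\label{sec:orthotropic}

In coordinates adapted to its three planes of symmetry, and in Voigt notation, an orthotropic
material has the energy
$$
f(\xi)=\sum_{i,j=1}^3C_{ij}\xi_{ii}\xi_{jj}+C_{44}(\xi_{23}+\xi_{32})^2
+C_{55}(\xi_{13}+\xi_{31})^2+C_{66}(\xi_{12}+\xi_{21})^2 .
$$
The diagonal entries of its acoustic tensor are linear combinations of $y_1^2,y_2^2,y_3^2$, and for
$i\neq j$ the entry $T_{ij}(y)$ is a constant multiple of $y_iy_j$. Replacing $y_k$ by $-y_k$ thus
multiplies the $k$-th row and the $k$-th column of $T(y)$ by $-1$. Hence $\det T$ is even.

\section{Extremal polynomials and sums of squares}
\label{sec:polynomials}

All polynomials have real coefficients, and the zero polynomial counts as a perfect square.

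\begin{Definition}
\label{def:poly}
A non-negative homogeneous polynomial $P$ is extremal if, in every decomposition $P=P_1+P_2$ into
non-negative polynomials, $P_1$ and $P_2$ are linearly dependent.
\end{Definition}

If $P\not\equiv0$, this says that $P_1$ and $P_2$ are constant multiples of $P$. In particular, an
extremal polynomial that is a sum of squares is a positive multiple of any nonzero one of these
squares, and so it is a perfect square. Two examples clarify the hypotheses of the main theorem.
The sextics in both are extremal and are not squares, see \cite{CL}. Neither example is used in the
proof.

\medskip
\textbf{Example 1.} The quasiconvex form of Choi and Lam,
$$\xi_{11}^2+\xi_{22}^2+\xi_{33}^2+\xi_{12}^2+\xi_{23}^2+\xi_{31}^2
-2(\xi_{11}\xi_{22}+\xi_{22}\xi_{33}+\xi_{33}\xi_{11}),$$
has the even acoustic determinant $y_1^4y_3^2+y_2^4y_1^2+y_3^4y_2^2-3y_1^2y_2^2y_3^2$.

\medskip
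\textbf{Example 2.} The orthotropic form
$f(\xi)=4(\mathrm{tr}\,\xi)^2-3\sum_{i<j}(\xi_{ij}+\xi_{ji})^2$ has
$$\det T(y)=36\Big(\sum_iy_i^6-\sum_{i\neq j}y_i^4y_j^2+3y_1^2y_2^2y_3^2\Big),$$
a multiple of Robinson's polynomial, although $f(e_1\otimes e_2)=-3$. Thus quasiconvexity does not
follow from the condition on the determinant. It is assumed in the course of the proof in
\cite{HM1}, and we include it in the statement.

\medskip
We need one elementary fact about sums of squares.

\begin{Lemma}
\label{lem:even}
An even, non-negative, homogeneous polynomial $g(y_1,y_2,y_3)$ of degree at most four is a sum of
squares.
\end{Lemma}

\begin{proof}
This is clear in degrees zero and two. In degree four, two of the coefficients of $y_1^2y_2^2$,
$y_1^2y_3^2$, $y_2^2y_3^2$ are either both non-negative or both negative. After renumbering the
variables these are the first two. Write
$$g=ay_1^4+2by_1^2+r,\qquad a\geq0,\quad b=b_2y_2^2+b_3y_3^2,\quad r=g(0,y_2,y_3)\geq0.$$
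If $b_2,b_3\geq0$, then $g-r$ is a sum of squares. If $b_2,b_3<0$, then $a>0$, as we see by letting
$y_1\to\infty$, and
$$g=a(y_1^2+b/a)^2+g\big(\sqrt{-b/a},y_2,y_3\big).$$
Either way, $g$ is a sum of squares plus a non-negative polynomial of the form
$$\alpha y_2^4+\beta y_2^2y_3^2+\gamma y_3^4
=(\sqrt\alpha\,y_2^2-\sqrt\gamma\,y_3^2)^2+(\beta+2\sqrt{\alpha\gamma})\,y_2^2y_3^2 .$$
Here $\alpha,\gamma\geq0$ and $\beta+2\sqrt{\alpha\gamma}=\inf_{t>0}(\alpha t+\beta+\gamma/t)\geq0$,
so this polynomial is a sum of squares too.
\end{proof}

\section{Extremality of forms with orthotropic symmetry}
\label{sec:main}

We can now prove the theorem of Harutyunyan and Milton.

\begin{Theorem}
\label{th:main}
Let $f$ be a quasiconvex quadratic form on $3\times3$ matrices that has orthotropic symmetry or,
more generally, an even acoustic determinant $P(y)=\det T(y)$. If $P$ is an extremal polynomial and
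is not a perfect square, then $f$ is extremal.
\end{Theorem}

\begin{proof}
Recall that a symmetric $3\times3$ matrix $T$ and its cofactor matrix $A$ satisfy, for all
$l,e\in\mathbb R^3$,
\begin{align}
\det T&=\det(T-ll^T)+l^TAl,\label{eq:update}\\
(l^TAl)(e^TAe)-(e^TAl)^2&=(\det T)\,(l\times e)^TT(l\times e).\label{eq:jacobi}
\end{align}
Indeed, after a rotation $T=\mathrm{diag}(t_1,t_2,t_3)$ and
$A=\mathrm{diag}(t_2t_3,t_1t_3,t_1t_2)$. Then (\ref{eq:update}) is a direct expansion and
(\ref{eq:jacobi}) is Lagrange's identity. We see also that $A$ is positive semi-definite if $T$ is.

Suppose that $f$ is not extremal. Then $f(x\otimes y)\geq(x^TBy)^2$ for all $x,y$ and some matrix
$B\neq0$. Put $l=By$, and let $A(y)$ be the cofactor matrix of $T(y)$. The matrices $T-ll^T$, $T$
and $A$ are positive semi-definite for every $y$. Also $P\not\equiv0$, since $P$ is not a square.

\medskip
\textbf{Step 1: $P$ divides $l^TAl$.} Identity (\ref{eq:update}) writes $P$ as a sum of two
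non-negative sextics. As $P$ is extremal, $l^TAl=cP$ for a constant $c$.

\medskip
\textbf{Step 2: $P$ divides the square of a nonzero quintic.} Since $TAl=Pl\not\equiv0$, there is a
coordinate vector $e$ with $w=e^TAl\not\equiv0$. The polynomial $w$ has degree five, and by Step 1
and (\ref{eq:jacobi}),
$$w^2=P\,\big[\,c\,e^TAe-(l\times e)^TT(l\times e)\,\big].$$

\medskip
\textbf{Step 3: $P$ is a square.} Factor $P=h^2g$, where $g$ has no repeated irreducible factor.
Both $h$ and $g$ are homogeneous, and $g\geq0$ wherever $h\neq0$, hence everywhere. Since $g$
divides $w^2$, it divides $w$. Its degree is thus at most five, and being an even number it is at
most four.

By unique factorization $P$ determines $g$ up to a constant factor. The substitution $y_k\to-y_k$
preserves $P$, so it multiplies $g$ by a constant. This constant has square $1$, and it is positive
because $g\geq0$. Hence $g$ is even, and by Lemma~\ref{lem:even} it is a sum of squares. The
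extremal polynomial $P=h^2g$ is then a sum of squares, and therefore a perfect square. This
contradiction proves the theorem.
\end{proof}

\begin{Remark}
\rm Evenness served only to show that $g$ is a sum of squares. For an arbitrary $g\geq0$ this
follows by diagonalization if $\deg g\leq2$. If $\deg g=4$ it follows from Hilbert's theorem
\cite{Hil} that a non-negative homogeneous quartic in three variables is a sum of three squares. With
this one citation in place of Lemma~\ref{lem:even}, the same three steps prove the theorem of
\cite{HM2} for all quasiconvex forms on $3\times3$ matrices.
\end{Remark}

\begin{Remark}
\rm Steps 1 and 2 apply to forms on $N\times n$ matrices, where $T$ has size $N\geq2$. Identity
(\ref{eq:update}) is unchanged. The left side of (\ref{eq:jacobi}) is a combination, with polynomial
coefficients, of $2\times2$ minors of $A$, and these are divisible by $P$ by Jacobi's theorem. So if
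$f$ is not extremal while $P\not\equiv0$ is, then $P$, of degree $2N$, divides the square of a nonzero
polynomial of degree $2N-1$, and hence has a repeated factor. Thus a quasiconvex form of any size is
extremal if its acoustic determinant is a nonzero extremal polynomial without repeated factors. For
$N=n$ and irreducible determinants this is proved in \cite{HM2}.
\end{Remark}

\end{document}
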